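# Exclusion Limits for Arbitrary Signal Shapes in Autoencoder-Based Anomaly Regions Using Published Gaussian Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A method is derived for converting published limits on Gaussian resonances into a limit on a signal of any shape. It removes the Gaussian-shape assumption from reinterpretations made with the ADFilter tool. The inputs are the observed and expected limits, the background fit, and the signal mass distribution after the autoencoder. No description of the other background uncertainties is needed. In the standard Gaussian approximation to the likelihood, the new limit is proved to have at least 95% coverage, and to have the best worst-case sensitivity obtainable from these inputs under the CL$_s$ criterion. It is also proved that, for templates on a regular grid, limits at $r+1$ widths determine the profile likelihood of a search with $r$ unpublished nuisance parameters. Two analytic examples are given.

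## 1 Introduction

Searches for physics beyond the Standard Model (BSM) often report limits on generic Gaussian peaks, so that models not considered by the experiment can be tested later. ATLAS published such limits for events with a large autoencoder (AE) loss [1], and the format remains in use [2].

Chekanov, Islam, Zhang and Luongo developed ADFilter [3] to make the limits of Ref. [1] usable outside the collaboration. The tool passes BSM events through the trained AE and returns their acceptance. With it, the authors moved the exclusion of a sequential $Z'$ from 2 TeV [4] to 2.5 TeV, and obtained an exclusion of the $tbH^+$ process at 1.35 TeV. Both examples treat the signal as a Gaussian of 15% width. For this reason the authors drew no physics conclusions, and asked the experiments for limits with more widths and realistic shapes. The reinterpretation of anomaly searches is reviewed in Ref. [5].

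There are several partial answers to the shape problem. ATLAS recommends truncating a nearly Gaussian signal to its core [6]. Rao and Whiteson [7], in the work closest to this one, expand the signal in templates and propose, as a hypothesis, a weighted harmonic mean of the template limits. Neither rule has a coverage guarantee. Azatov, Contino and Galloway [8] recover a likelihood from an observed and an expected limit, but only for the shape that was tested. Refitting the published spectrum omits any nuisance parameters that were not released. A public statistical model [9] solves the problem when one is available.

This paper gives a limit for any signal shape, with a proof of coverage and a matching lower bound on sensitivity. The construction uses the minimax idea of robust matched filters [10], and is related to inference with missing correlations [11–13]. In those problems an unknown covariance changes the noise. Here it also changes the response to the signal, because it was used in the fits that produced the published numbers. To my knowledge, neither the guarantee nor its optimality has been established before for this problem.

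## 2 Description of the method

Let $\mu=\sigma\times B\times\varepsilon\times A_{sel}\times A_{AE}$ be the visible cross section in the anomaly region. Here $\sigma\times B$ is the cross section times branching ratio, $\varepsilon$ is the reconstruction efficiency, and $A_{sel}$ and $A_{AE}$ are the selection and AE acceptances. The method needs three inputs:

- The observed and median expected limits, $U_j^{obs}$ and $U_j^{exp}$, for templates $j=1,\dots,p$ in one mass spectrum. Any masses and widths can be included.
- The binning and the fitted background function of that spectrum.
- The mass distribution of the BSM events after the AE, which ADFilter already produces.

The output is an upper limit $U$ on $\mu$. A model is excluded if

$$\sigma\times B>\frac{U}{\varepsilon\,A_{sel}\,A_{AE}}.$$

Let $P_\mu$ denote probability when the BSM signal is present with strength $\mu$, and set $\alpha=0.05$. A procedure is called **valid** if

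$$P_\mu(U<\mu)\le\alpha\,P_0(U<\mu)\qquad\text{for all }\mu>0, \tag{2.1}$$

for every model of the uncertainties compatible with the inputs and all values of its nuisance parameters. This is the CL$_s$ criterion [14], and it implies coverage of at least 95%. The **reach** of a procedure is its median expected limit, $\inf\{\mu:P_0(U<\mu)\ge1/2\}$. A smaller reach is better.

## 3 Technical details on inputs and limit calculation

This section defines the statistical model and states four results. The proofs are in the appendices.

### 3.1 Statistical model

The spectrum has $N$ bins with background $b_i>0$. As in the usual large-sample approximation [15], the counts are independent Gaussian variables with fixed variances $b_i$, and their means are linear in all parameters. This requires well-populated bins and a signal that is small compared with the background. All results below are exact in this model.

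The known part of the fit is removed first. Let $L$ be the linear map that divides bin $i$ by $\sqrt{b_i}$ and then projects out the similarly scaled derivatives of the background function with respect to its free parameters. Let $S$ and $G_j$ be the signal and template histograms per unit visible cross section, and define

$$s=LS,\qquad g_j=LG_j,\qquad V=\mathrm{span}\{g_1,\dots,g_p\}.$$

These vectors are computable from the inputs. They lie in the range of $L$, on which $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the Euclidean product and norm.

Applying $L$ to the background-subtracted counts gives $x=\mu s+\Gamma\nu+\xi$, where $\xi$ is standard normal. The parameters $\nu$ are the remaining nuisance parameters. They are called *hidden*, since neither their number nor the matrix $\Gamma$ is assumed known.

Suppose that $\nu$ has auxiliary measurements $\nu^{aux}$ with independent unit Gaussian errors, and put $x'=x-\Gamma\nu^{aux}$. Profiling $\nu$ gives

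$$\chi^2(\mu)=\langle x'-\mu s,\,K(x'-\mu s)\rangle,\qquad K=(1+\Gamma\Gamma^T)^{-1}. \tag{3.1}$$

Unconstrained hidden parameters are projected out beforehand and give zero eigenvalues of $K$. In either case

$$y=Kx'\sim\mathcal N(\mu Ks,\,K),\qquad 0\preceq K\preceq1, \tag{3.2}$$

where $\preceq$ is the positive-semidefinite order. With $r$ hidden parameters, $1-K$ has rank at most $r$. Conversely, diagonalisation shows that every $K$ with $0\preceq K\preceq1$ arises in this way. The same $K$ is assumed to be used for all templates.

### 3.2 Limit inversion step

The fit of template $j$ depends on its score $T_j=\langle g_j,y\rangle$ and its information $I_j=\langle g_j,Kg_j\rangle>0$. Let $\Phi$ be the standard normal distribution function, and define

$$f(z)=z+\Phi^{-1}\big(1-\alpha\Phi(z)\big),\qquad f_0=f(0)\simeq1.96.$$

The CL$_s$ prescription of Ref. [1] and the flat-prior prescription of Ref. [4] both give

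$$U_j^{obs}=\frac{f(T_j/\sqrt{I_j})}{\sqrt{I_j}},\qquad U_j^{exp}=\frac{f_0}{\sqrt{I_j}}. \tag{3.3}$$

Since $f$ is strictly increasing, the two limits determine $I_j$ and $T_j$. This is the inversion of Ref. [8]. The matrices compatible with the publication, called *admissible*, form the set

$$\mathcal K=\{K:\ 0\preceq K\preceq1,\ \ \langle g_j,Kg_j\rangle=I_j\text{ for all }j\}.$$

The number $d_j=\|g_j\|^2-I_j\ge0$ is the information that template $j$ lost to the hidden parameters. The expected limits therefore measure the effect of uncertainties that were never published.

### 3.3 Limit calculation step

Choose real coefficients $c_j$ without using the observed limits, and set

$$h=\sum_jc_jg_j,\qquad T=\sum_jc_jT_j,\qquad\Delta=\sum_j|c_j|\sqrt{d_j}.$$

The vector $h$ need not equal $s$. A number $J>0$ is called a *certificate* for $h$ if

$$2\langle h,Ks\rangle-\langle h,Kh\rangle\ge J\qquad\text{for all }K\in\mathcal K. \tag{3.4}$$

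**Result 1 (a valid limit for any shape).**

*(a) If $J$ is a certificate for $h$, then*

$$U=\sup_v\frac{2\sqrt v\,f(T/\sqrt v)}{J+v} \tag{3.5}$$

*is valid and has reach at most $f_0/\sqrt J$. The supremum is over $v>0$ with $\|h\|^2-\Delta^2\le v\le\|h\|^2$.*

*(b) If in addition $h=s$, the same holds for $U=f(T/\sqrt J)/\sqrt J$. For every data set, this limit is no smaller than the one the experiment would obtain by fitting $s$ itself.*

*(c) Each of the following numbers is a certificate whenever it is positive:*

$$J(c)=\|s\|^2-\big(\|s-h\|+\Delta\big)^2, \tag{3.6}$$

$$J(c,\lambda)=\sum_j\lambda_jI_j-\mathrm{tr}_+\Big[\sum_j\lambda_jg_jg_j^T+(s-h)(s-h)^T-ss^T\Big]. \tag{3.7}$$

*Here $\lambda\in\mathbb R^p$ is arbitrary, and $\mathrm{tr}_+$ is the sum of the positive eigenvalues.*

In Eq. (3.6), $\|s\|^2$ is the information of a dedicated search with no hidden uncertainty. It is reduced by the error of the template expansion and by the losses $d_j$.

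Equation (3.7) is concave in $(c,\lambda)$, so maximising it is a convex optimisation problem. An unfinished optimisation does not harm validity, and its output can be checked with one diagonalisation. Let $J^*=\sup_{c,\lambda}J(c,\lambda)$.

**Result 2 (optimality).** *There is an admissible $K^*$ under which every valid procedure based on the three inputs has reach at least $f_0/\sqrt{J^*}$. If $s\in V$, this bound also holds for procedures that use the observed bin counts.*

Together, Results 1 and 2 give

$$\inf_{\text{valid procedures}}\ \sup_{K\in\mathcal K}\ \text{reach}=\frac{f_0}{\sqrt{J^*}}. \tag{3.8}$$

The infimum includes nonlinear procedures. In particular, the published limits guarantee a finite reach for a BSM shape if and only if $J^*>0$.

### 3.4 Shape acceptance for a single template

When only one template $g$ with information $I$ is used, as in Ref. [3], the solution has a closed form. Define

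$$\kappa_0=\frac{\langle g,s\rangle}{\|g\|^2},\qquad A_{shape}=\kappa_0-\|s-\kappa_0g\|\sqrt{\frac1I-\frac1{\|g\|^2}}, \tag{3.9}$$

and assume $\kappa_0\ge0$. Let $\kappa=\langle g,Ks\rangle/I$ be the unknown fraction of the signal that the template fit recovers on average.

**Result 3.** *If $A_{shape}>0$, then $U^{obs}/A_{shape}$ is valid and attains the optimum (3.8) for this one template. If $A_{shape}\le0$, then $J^*=0$. If instead one uses $U^{obs}/A$ with a positive constant $A>\kappa$, then for $\mu\ge U^{exp}/A$,*

$$P_\mu\big(U^{obs}/A<\mu\big)\ge\Phi\big((A-\kappa)\mu\sqrt I-f_0\big). \tag{3.10}$$

The ADFilter recipe thus becomes valid once $A_{AE}$ is replaced by $A_{AE}\times A_{shape}$. The original recipe corresponds to $A=1$. By Eq. (3.10), whenever $\kappa<1$, its probability of excluding a true signal tends to one as $\mu$ grows.

### 3.5 Number of published widths

Reference [3] asks for limits at various widths without specifying how many. The number can be found for templates that are Gaussian in the bin index $i$,

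$$G_i(t,w)\propto\exp\big[-(i-t)^2/2w^2\big],\qquad i=1,\dots,N. \tag{3.11}$$

**Result 4.** *Suppose that the search has at most $r$ hidden parameters. Suppose also that limits are published for $r+1$ distinct widths $w$, each at $2N-1$ distinct centres $t$. Then $\mathcal K$ contains only the true matrix, and every signal lies in $V$. Result 1(b), with $J=\langle s,Ks\rangle$, then reproduces the experiment's own limit for every signal with $J>0$.*

*In general $r$ widths are not enough. If $r\ge1$, $N\ge2r+1$ and the background function is fixed, then for any $r$ widths there is a search with at most $r$ hidden parameters whose $K$ is not determined by the expected limits at all centres.*

The user does not need to know $r$. For a search with one hidden parameter, two widths suffice. The result assumes exact inputs and the form (3.11), and the inversion can be poorly conditioned. Results 1–3 do not rely on it.

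### 3.6 Inexact inputs

Three kinds of error can be included in Result 1.

- If $I_j$ is known only to lie in an interval, use its lower end to define $d_j$ in Eqs. (3.5) and (3.6). This can only increase $\Delta$.
- If $T_j$ is known only to within $\eta_j$, add $\sum_j|c_j|\eta_j$ to $T$. The limit is non-decreasing in $T$, so 95% coverage is kept.
- If the simulated $s$ differs from the true detector-level signal by at most $\epsilon<\sqrt J$ in norm, replace the denominator of Eq. (3.5) by $J+v-2\epsilon\sqrt v$. The limit remains valid, with reach at most $f_0/(\sqrt J-\epsilon)$.

A Gaussian spurious-signal term is specific to each template, so it is not described by a common $K$. It increases the variance of the fitted strength without changing its mean. The limit of Result 3 remains valid, since the smaller published $I$ only lowers $A_{shape}$. When several templates are combined, such terms must be covered by the first two tolerances.

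## 4 Analytic examples

Both examples use a flat background with no free parameters in its function, fine bins, and negligible edge effects. Unless stated otherwise, hidden parameters weaken each template limit by 10%, which is the size of the largest systematic effect quoted in Ref. [1]. Then

$$I_j=\|g_j\|^2/1.21,\qquad d_j=\delta\,\|g_j\|^2,\qquad\delta=21/121.$$

All numbers follow from closed formulas. No events were generated or processed.

### 4.1 Re-interpretation of a charged Higgs line shape

According to Ref. [4], the dijet peak of the $tbH^+$ process lies about 30% below the $H^+$ mass $M$. Its half width at half maximum is about 30% of the peak position. This is modelled here by a Gaussian with mean $0.7M$ and standard deviation $W=0.18M$. The templates have standard deviation $w=0.15M$. For a template displaced from the signal by $\ell$, Gaussian integration gives

$$\kappa_0=\sqrt{\frac{2w^2}{w^2+W^2}}\,\exp\Big[-\frac{\ell^2}{2(w^2+W^2)}\Big],\qquad\frac{\|s\|^2}{\|g\|^2}=\frac wW.$$

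A template centred on $M$ has $\kappa_0=0.40$. Even with no hidden uncertainty, using its limit without correction understates the bound by a factor of 2.5. By Eq. (3.10), a true signal at the expected limit is then excluded with probability about 22%. At twice that strength the probability is at least 65%.

With the 10% uncertainty included, this template has $A_{shape}=0.02$. A template centred on $0.7M$ has $\kappa_0=0.905$ and $A_{shape}=0.85$, which gives a valid limit with reach $1.17\,U^{exp}$.

The full mass scan does better. The signal is the convolution of a template with a Gaussian of variance $W^2-w^2$. In the limit of a fine scan, $h=s$ with $c_j\ge0$ and $\sum_jc_j=1$. Equation (3.6) gives $J=\|g\|^2(w/W-\delta)$, and the reach is $1.12\,U^{exp}$. This is 12% above the reach of a dedicated search with no hidden uncertainty at all.

This idealised calculation does not replace the 1.35 TeV exclusion of Ref. [3]. It shows that the shape correction can be much larger than the AE correction, which is about 5% for this process.

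### 4.2 Re-interpretation of a signal with several peaks

Consider $n$ non-overlapping templates of equal norm, and the signal $s=\frac1n\sum_jg_j$. Only these $n$ templates are published. Equation (3.6) with $h=s$ gives

$$J=\|g\|^2(1/n-\delta).$$

For $n\le5$ this is optimal. Indeed, let $\Pi$ be the projector onto $s$. The matrix $K=1-n\delta\,\Pi$ is admissible and has $\langle s,Ks\rangle=J$.

Table 1 compares four methods. The harmonic rule [7] is $1/U=\sum_jc_j/U_j$. Applied to the expected limits, it returns $U^{exp}$, a sensitivity that Result 2 shows cannot be guaranteed. Truncation to one peak uses $A=1/n$. This is not valid, because the matrix above has $\kappa=(1-n\delta)/[n(1-\delta)]<1/n$. For one peak, Result 3 gives $A_{shape}=\big(1-\sqrt{0.21(n-1)}\big)/n$.

| Method | $n=2$ | $n=3$ | $n=4$ | Guaranteed |
|---|---|---|---|---|
| Harmonic rule | 1 | 1 | 1 | no |
| Truncation to one peak | 2 | 3 | 4 | no |
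| One template, Result 3 | 3.69 | 8.52 | 19.4 | yes |
| All templates, Result 1 | **1.59** | **2.27** | **3.29** | yes, and optimal |

*Table 1. Expected limits in units of the expected limit for one template.*

In these cases the combined limit is 2.3 to 5.9 times stronger than the best valid single-template limit. It is also stronger than truncation.

For $n\ge6$, the matrix $K=\frac{n(1-\delta)}{n-1}(1-\Pi)$ is admissible and has $Ks=0$, so $J^*=0$. An uncertainty that weakens each narrow limit by only 10% can therefore hide a broad signal completely. Limits for wider templates are needed to rule this out.

## 5 Conclusion

This paper extends reinterpretation in anomaly regions from Gaussian signals to signals of any shape. The expected limits constrain the unpublished background uncertainties, and the observed limits supply the test statistic. The resulting limit is valid for every compatible model of these uncertainties, and its worst-case reach cannot be improved using the same inputs.

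For ADFilter users, the simplest change is to multiply the AE acceptance by the factor (3.9). For broad or structured signals, Eqs. (3.5)–(3.7) combine all published masses and widths. The same formulas apply to resonance searches that use no AE.

The proofs assume the model of Section 3.1. They do not cover sparsely populated mass tails or multiplicative signal uncertainties in the published fits. The method has not been evaluated on the ATLAS tables, and no new mass exclusion is claimed.

## References

[1] ATLAS Collaboration, Phys. Rev. Lett. 132 (2024) 081801, arXiv:2307.01612.

[2] ATLAS Collaboration, *Search for high-mass resonances in photon-jet final states using 140 fb$^{-1}$ of $pp$ collisions at $\sqrt s=13$ TeV with the ATLAS detector*, arXiv:2608.26935.

[3] S. Chekanov, W. Islam, R. Zhang and N. Luongo, *ADFilter – A Web Tool for New Physics Searches With Autoencoder-Based Anomaly Detection Using Deep Unsupervised Neural Networks*, arXiv:2409.03065.

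[4] ATLAS Collaboration, JHEP 06 (2020) 151, arXiv:2002.11325.

[5] O. Amram, M. Letizia and M. Kuusela, *Model-Agnostic Signal Discovery with Machine Learning: Bridging the Gap Between Theory and Practice*, arXiv:2605.31103.

[6] ATLAS Collaboration, arXiv:1407.1376, Appendix A; see also arXiv:2209.15345, Section 7.2.

[7] K. Rao and D. Whiteson, *Reinterpretion of Experimental Results with Basis Templates*, arXiv:1203.6642.

[8] A. Azatov, R. Contino and J. Galloway, *Model-Independent Bounds on a Light Higgs*, arXiv:1202.3415.

[9] K. Cranmer et al., *Publishing statistical models: Getting the most out of particle physics experiments*, arXiv:2109.04981.

[10] S. Verdú and H. V. Poor, *Minimax Robust Discrete-Time Matched Filters*, IEEE Trans. Commun. 31 (1983) 208.

[11] M. D. Cocci and M. Plagborg-Møller, *Standard Errors for Calibrated Parameters*, arXiv:2109.08109.

[12] L. Koch, *Hypothesis tests and model parameter estimation on data sets with missing correlation information*, arXiv:2410.22333.

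[13] J. Cha, Y. Sasaki and N. M. P. Tan, *Bounds for Standard Errors in Combined Data*, arXiv:2606.24867.

[14] A. L. Read, J. Phys. G 28 (2002) 2693.

[15] G. Cowan, K. Cranmer, E. Gross and O. Vitells, Eur. Phys. J. C 71 (2011) 1554, arXiv:1007.1727.

[16] M. Sion, *On general minimax theorems*, Pacific J. Math. 8 (1958) 171.

[17] T. Cubitt, A. Montanaro and A. Winter, J. Math. Phys. 49 (2008) 022107.

[18] J. Chen et al., *Uniqueness of Quantum States Compatible with Given Measurement Results*, arXiv:1212.3503.

## Appendix A: Proofs of validity and optimality

### A.1 Two lemmas

Let $R(z,u)=\Phi(z-u)/\Phi(z)$. It decreases strictly from 1 to 0 as $u$ runs over $[0,\infty)$. For $u>0$ it increases strictly in $z$, because $\ln\Phi$ is strictly concave. The equation $R(z,u)=\alpha$ has the solution $u=f(z)$. Hence $f$ is positive and strictly increasing. Its definition also shows that it is continuous and that $z\le f(z)\le z+f_0$ for $z\ge0$.

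**Lemma 1.** *Let $T\sim\mathcal N(\mu a,v)$ with $a,v>0$. Any non-decreasing function $U(T)$ with $U(T)\ge\sqrt v\,f(T/\sqrt v)/a$ satisfies Eq. (2.1).*

*Proof.* Put $u=\mu a/\sqrt v$. If the event $U<\mu$ is empty, there is nothing to prove. Otherwise it is, up to a null set, a half-line $T/\sqrt v<z$. On this half-line $f(T/\sqrt v)<u$, so $z$ is finite and $f(z)\le u$. The ratio of the two probabilities in Eq. (2.1) is $R(z,u)\le R(z,f(z))=\alpha$. ∎

**Lemma 2.** *Suppose that the data are a Gaussian vector with unit covariance, whose means under $P_\mu$ and $P_0$ are a distance $\mu\sqrt J$ apart. Any procedure satisfying Eq. (2.1) has reach at least $f_0/\sqrt J$.*

*Proof.* Suppose that $P_0(U<\mu)\ge1/2$. This probability cannot be 1, since $P_\mu(U<\mu)$ would then also be 1. Write it as $\Phi(z)$ with $z\ge0$. The Neyman–Pearson lemma gives $P_\mu(U<\mu)\ge\Phi(z-\mu\sqrt J)$. Equation (2.1) then requires $R(z,\mu\sqrt J)\le\alpha$, so $\mu\sqrt J\ge f(z)\ge f_0$. If $J=0$, no such $\mu$ exists and the reach is infinite. ∎

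### A.2 Proof of Result 1

Fix $K\in\mathcal K$, and put $D=1-K$, $a=\langle h,Ks\rangle$ and $v=\langle h,Kh\rangle$. By Eq. (3.2), $T\sim\mathcal N(\mu a,v)$. Since $D\succeq0$ and $\langle g_j,Dg_j\rangle=d_j$, the triangle inequality gives, as in Ref. [11],

$$0\le\langle h,Dh\rangle\le\Delta^2. \tag{A.1}$$

(a) If $v=0$, then $Kh=0$ and $a=0$, which contradicts Eq. (3.4). Thus $v>0$, and by Eq. (A.1) it lies in the range of the supremum. Equation (3.4) gives $a\ge(J+v)/2$, so $U\ge\sqrt v f(T/\sqrt v)/a$. As a supremum of increasing functions of $T$, $U$ is non-decreasing. Lemma 1 proves validity.

If $T\le0$, then $f(T/\sqrt{v'})\le f_0$ and $2\sqrt{v'}/(J+v')\le1/\sqrt J$ for every $v'>0$. Hence $U\le f_0/\sqrt J$. Since $P_0(T\le0)=1/2$, the bound on the reach follows.

An error of norm at most $\epsilon$ in $s$ changes $a$ by at most $\epsilon\|Kh\|\le\epsilon\sqrt v$. The same argument then proves the third statement of Section 3.6.

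(b) Now $a=v\ge J$. The experiment's limit is $F(T,v)$, where $F(T,v)=f(T/\sqrt v)/\sqrt v$. This is the $1-\alpha$ quantile of the density proportional to $\exp(\mu T-\mu^2v/2)$ on $\mu\ge0$. Increasing $v$ multiplies the density by a decreasing function of $\mu$, which lowers every quantile. Hence $F(T,J)\ge F(T,v)$, and Lemma 1 applies. The reach is $F(0,J)=f_0/\sqrt J$.

(c) Put $\rho=s-h$. Substituting $K=1-D$ gives

$$2a-v=\|s\|^2-\|\rho\|^2-\langle h,Dh\rangle-2\langle h,D\rho\rangle.$$

The Cauchy–Schwarz inequality, Eq. (A.1) and $D\preceq1$ give $|\langle h,D\rho\rangle|\le\Delta\|\rho\|$. Therefore $2a-v\ge\|s\|^2-(\|\rho\|+\Delta)^2$, which is Eq. (3.6).

Next, let $Q$ be the matrix in square brackets in Eq. (3.7). For any $K$ with $0\preceq K\preceq1$, admissible or not, define

$$\Lambda(c,\lambda;K)=\sum_j\lambda_jI_j-\mathrm{tr}(KQ)=2\langle h,Ks\rangle-\langle h,Kh\rangle+\sum_j\lambda_j\big(I_j-\langle g_j,Kg_j\rangle\big).$$

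In an eigenbasis of $Q$, the diagonal entries of $K$ lie in $[0,1]$. Thus $\mathrm{tr}(KQ)\le\mathrm{tr}_+Q$, with equality for the projector onto the positive eigenspace. It follows that

$$J(c,\lambda)=\min_{0\preceq K\preceq1}\Lambda(c,\lambda;K). \tag{A.2}$$

For admissible $K$, $\Lambda=2a-v$. Hence $J(c,\lambda)$ satisfies Eq. (3.4). ∎

### A.3 Proof of Result 2

The function $\Lambda$ is continuous, concave in $(c,\lambda)$, and affine in $K$. Equation (A.2) therefore shows that $J(c,\lambda)$ is concave.

Sion's theorem [16] allows the minimum and supremum of a continuous convex–concave function on convex sets to be exchanged when the minimisation is over a compact set. The supremum of $\Lambda$ over $\lambda$ is infinite unless $K\in\mathcal K$, and $\mathcal K$ contains the true matrix. Consequently

$$J^*=\min_{K\in\mathcal K}J_K,\qquad J_K=\sup_{h\in V}\big[2\langle h,Ks\rangle-\langle h,Kh\rangle\big]=\|\Pi_KK^{1/2}s\|^2, \tag{A.3}$$

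where $\Pi_K$ is the orthogonal projector onto $K^{1/2}V$. The last equality follows by completing the square.

Let $K=K^*$ attain the minimum. By Eq. (3.2), the scores can be written as

$$T_j=\langle K^{1/2}g_j,\ \mu K^{1/2}s+\zeta\rangle,$$

with $\zeta$ standard normal. All observed limits are thus functions of $\Pi_K(\mu K^{1/2}s+\zeta)$. This vector has unit covariance on $K^{1/2}V$, and its mean has length $\mu\sqrt{J^*}$. Lemma 2 gives the bound.

If $s\in V$, then $J^*=\langle s,K^*s\rangle$. Consider the full vector of scaled counts and auxiliary measurements, which has unit covariance. By the definition of the profiled $\chi^2$ in Eq. (3.1), there are values of the background and hidden parameters for which a signal $\mu$ moves its mean by exactly $\mu\sqrt{J^*}$. A valid procedure must satisfy Eq. (2.1) for these values. Its guarantee is taken here, as usual for composite hypotheses, to hold for any nuisance values on the two sides of Eq. (2.1). The limits of Result 1 have this property, since the distribution of $T$ does not depend on those values. Lemma 2 then applies again. ∎

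### A.4 Proof of Result 3

For admissible $K$, put $u=Kg/I$. Then $\langle u,g\rangle=1$. Since $K^2\preceq K$, also $\|u\|^2\le1/I$. Conversely, any $u$ with these two properties arises from the admissible matrix $K=Iuu^T$. The possible vectors are therefore exactly

$$u=\frac g{\|g\|^2}+u_\perp,\qquad u_\perp\perp g,\qquad\|u_\perp\|^2\le\frac1I-\frac1{\|g\|^2}.$$

It follows that $\kappa=\langle u,s\rangle=\kappa_0+\langle u_\perp,s-\kappa_0g\rangle$ ranges over the interval $[A_{shape},\,2\kappa_0-A_{shape}]$. Equation (A.3) gives $J_K=I\kappa^2$, so

$$J^*=I\,\max(A_{shape},0)^2.$$

If $A_{shape}>0$, apply Lemma 1 with $h=g$, $v=I$ and $a=\kappa I$. Since $U^{obs}/A_{shape}\ge U^{obs}/\kappa$, the limit is valid. Its reach is $f_0/(A_{shape}\sqrt I)=f_0/\sqrt{J^*}$.

Finally, $Z=T/\sqrt I$ is distributed as $\mathcal N(\kappa\mu\sqrt I,1)$. The limit $U^{obs}/A$ excludes $\mu$ when $f(Z)<A\mu\sqrt I$. If $A\mu\sqrt I\ge f_0$, the properties of $f$ in Section A.1 show that this happens whenever $Z<A\mu\sqrt I-f_0$. This gives Eq. (3.10). ∎

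## Appendix B: Proof of the result on the number of widths

The proof uses a technique from quantum tomography [17, 18], in which measurements are designed to constrain each anti-diagonal of a matrix. The step specific to this problem is that Gaussian mass scans supply such measurements.

One standard consequence of Rolle's theorem is needed:

(E) A sum $\sum_{l=1}^m\beta_le^{\gamma_lu}$, with distinct real $\gamma_l$ and real $\beta_l$ not all zero, has at most $m-1$ real zeros.

**Sufficiency.** Let $K$ be the true matrix and $K'$ any admissible one. Define the symmetric $N\times N$ matrix

$$E=L^T(K'-K)L=L^T(1-K)L-L^T(1-K')L.$$

The first term on the right has rank at most $r$. On its kernel the quadratic form of $E$ is non-positive. Hence $E$ has at most $r$ positive eigenvalues.

Both matrices give the published expected limits, so $G^TEG=0$ for every published template. The identity

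$$(i-t)^2+(k-t)^2=2\Big(t-\frac{i+k}2\Big)^2+\frac{(i-k)^2}2$$

turns this condition into

$$\sum_{q=2}^{2N}e^{-(t-q/2)^2/w^2}\,e_q(w)=0,\qquad e_q(w)=\sum_{i+k=q}E_{ik}\,e^{-(i-k)^2/4w^2}. \tag{B.1}$$

After multiplication by $e^{t^2/w^2}$, the first sum is an exponential sum in $t$ with $2N-1$ terms. It vanishes at $2N-1$ centres. By (E), $e_q(w)=0$ for every $q$ and every published width.

Suppose that $E\ne0$, and let $q$ be the smallest value of $i+k$ with $E_{ik}\ne0$. As a function of $1/w^2$, $e_q$ is a non-trivial exponential sum with one term for each pair $i\le k$, $i+k=q$. It has $r+1$ zeros. By (E), at least $r+2$ of these entries of $E$ are non-zero, and at most one of them is diagonal. Choose $i_1<\dots<i_{r+1}<q/2$ with $E_{i_l,\,q-i_l}\ne0$.

The principal submatrix of $E$ on the indices $i_l$ and $q-i_l$ has the form

$$\begin{pmatrix}0&C\\C^T&*\end{pmatrix},\qquad C_{lm}=E_{i_l,\,q-i_m}.$$

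The upper-left block vanishes because $i_l+i_m<q$. For the same reason, $C_{lm}=0$ when $l<m$. Thus $C$ is triangular with non-zero diagonal, and the submatrix is non-singular.

Its quadratic form vanishes on a subspace of dimension $r+1$, so it has at most $r+1$ negative eigenvalues. Being non-singular and of size $2r+2$, it has at least $r+1$ positive ones. Then so does $E$, which is a contradiction. Hence $E=0$ and $K'=K$.

By (E), a vector orthogonal to the templates of one width at $N$ distinct centres is zero. The templates therefore span $\mathbb R^N$, and every $s$ lies in $V$. Since $K$ is unique, $J=\langle s,Ks\rangle$ is a certificate for $h=s$ whenever it is positive. Result 1(b) then coincides with the experiment's limit.

**Necessity.** Let $L=\mathrm{diag}(b_i^{-1/2})$, and fix any $r$ widths. Since $N\ge2r+1$, a symmetric matrix supported on the anti-diagonal $i+k=2r+2$ has $r+1$ independent entries. The conditions $e_{2r+2}(w)=0$ are $r$ homogeneous linear equations, so they have a non-zero solution $E$. By Eq. (B.1), $G^TEG=0$ at every centre for these widths.

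Choose the sign of $E$ so that $E_{r+1,r+1}\le0$. Each of the $r$ off-diagonal pairs contributes at most one positive eigenvalue. In the decomposition $E=E_+-E_-$ into positive and negative parts, $E_+$ therefore has rank at most $r$. For small $\theta>0$, the matrices

$$K=1-\theta\,L^{-1}E_+L^{-1},\qquad K'=1-\theta\,L^{-1}E_-L^{-1}$$

are distinct, positive definite and bounded above by 1. They give identical expected limits for all these templates, and $K$ is realised with at most $r$ hidden parameters. ∎
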